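\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dmu}{\,{\rm d}\mu}
\DeclareMathOperator*{\osc}{osc}

\title[Liouville theorems in the full range of exponents]{Liouville theorems for fractional $p$-Laplacian equations with gradient nonlinearities in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

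\begin{document}

\begin{abstract}
We show that every nonnegative viscosity solution of the equation
$$(-\Delta_p)^s u = u^{t}|\na u|^{m}\quad\text{in }\Rn$$
is constant, for all $N\geq 1$, $s\in(0,1)$, $p\in(1,\infty)$, $t\geq 0$ and $m>0$. Thus, unlike its local counterpart and unlike the Lane--Emden equation ($m=0$), this equation has no critical exponent. For $t=0$ the sign condition can be dropped. This gives a nonlocal version of the Liouville theorem of P.-L.~Lions with no boundedness or growth hypothesis. The proofs rest on a Harnack inequality and a gradient estimate whose constants do not depend on the size of the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to solve the Liouville problem for the fractional $p$-Laplace equation whose source is a power of the solution times a power of its gradient. The answer involves no relation between the exponents.

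\begin{thm}\label{T1}
Let $N\geq 1$, $0<s<1<p<\infty$, $t\geq 0$ and $m>0$. Then every nonnegative viscosity solution of
\begin{equation}\label{main}
(-\Delta_p)^s u=u^t|\na u|^m\quad\text{in }\Rn
\end{equation}
is constant. The same is true of positive solutions when $t<0$.
\end{thm}

The operator in \eqref{main} is
$$(-\Delta_p)^s u(x)={\rm PV}\int_{\Rn}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\dy .$$
A solution is only assumed to be continuous and to satisfy $\int_{\Rn}|u|^{p-1}(1+|y|)^{-N-sp}\dy<\infty$, the condition under which the integral converges at infinity; see Definition~\ref{D1}. When $t=0$, no sign is needed.

\begin{thm}\label{T2}
Let $N\geq 1$, $0<s<1<p<\infty$, $m>0$ and $\lambda\in\R\setminus\{0\}$. Then every viscosity solution of
\begin{equation}\label{HJ}
(-\Delta_p)^s u=\lambda|\na u|^m\quad\text{in }\Rn
\end{equation}
is constant.
\end{thm}

\begin{rem}
Theorem~\ref{T1} fails for $m=0$ and it fails for supersolutions. Let $p=2$ and $N>2s$, and put $U(x)=(1+|x|^2)^{-(N-2s)/2}$. Then $(-\Delta)^sU=cU^{(N+2s)/(N-2s)}$ with $c>0$, so a multiple of $U$ solves \eqref{main} with $m=0$ and $t=\frac{N+2s}{N-2s}$. By the same identity, a small multiple of $U$ is a supersolution of \eqref{main} whenever $t+m>1$ and $t(N-2s)+m(N-2s+1)\geq N+2s$. The theorem also fails for $s=1$, as recalled below.
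\end{rem}

\begin{rem}
Theorem~\ref{T2} fails for $\lambda=0$ when $sp>p-1$, because affine functions are then solutions. It fails for $s=1$ when $m\leq p-1$: the equation $-\Delta_pu=|\na u|^m$ is solved by $-e^{x_1/(p-1)}$ if $m=p-1$, and by a negative multiple of $|x_1|^{(p-m)/(p-1-m)}$ if $m<p-1$. The proof of Theorem~\ref{T2} also covers nonnegative solutions of the absorption equation $(-\Delta_p)^su+u^t|\na u|^m=0$; see Corollary~\ref{absorb}.
\end{rem}

For $s=1$ these questions have a long history. Lions \cite{Lions} showed that entire solutions of $-\Delta u=|\na u|^m$ are constant when $m>1$. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron extended this to the $p$-Laplacian with $m>p-1$ in \cite{BGV14}. In \cite{BGV19} they studied $-\Delta u=u^t|\na u|^m$, and found the critical curve for the existence of nonconstant radial solutions. After further work, including \cite{FPS20,BV21,Lu26}, Wu, Yan and Zhu \cite{WYZ1,WYZ2} obtained the sharp result for $-\Delta_pu=u^t|\na u|^m$ with $1<p<N$. Positive entire solutions are constant if $m\geq p-1$, or if $0<m<p-1$ and
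$$t<\frac{p-m}{N-p}\Big(N+\frac{m}{p-1-m}\Big)-1,$$
while in the case of equality there is an explicit family of nonconstant solutions. Theorem~\ref{T1} shows that this threshold disappears as soon as $s<1$.

Much less was known in the nonlocal case, which is among the open problems listed by Cirant and Goffi \cite{CG23}. Biswas, Quaas and Topp \cite{BQT} used the Ishii--Lions method to prove Liouville theorems for operators modelled on $(-\Delta)^s$, for solutions that are bounded or obey a growth restriction. For general $p$, Bhakta, Biswas and Sen \cite{BBS} proved that nonnegative supersolutions of \eqref{main} are constant when $N\geq2$, $N>sp$,
$$t(N-sp)+m(N-sp+p-1)<N(p-1),$$
and $m\leq p-1$, $m<sp$. They also asked whether the lower bound on $u$ can be removed when $t=0$; Theorem~\ref{T2} removes it for solutions. The closest result to Theorem~\ref{T2} is due to Biswas, Sen and Topp \cite[Theorem~1.4]{BST}. They show that \emph{bounded} solutions of $(-\Delta_p)^su+H(\na u)=0$ are constant, for a class of coercive Hamiltonians that contains $|\xi|^m$ with $m>1$.

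The local proofs rely on the Bernstein method or on differential identities, and neither is available here. As observed in \cite{BST}, a proof by scaling would require interior estimates with explicit dependence on the solution. The next two theorems provide such estimates. Put
\begin{equation}\label{defT}
T(u;x,r)=\left(r^{sp}\int_{\Rn}\frac{|u(y)|^{p-1}}{(r+|y-x|)^{N+sp}}\dy\right)^{\frac1{p-1}},\qquad T(u;r)=T(u;0,r),
\end{equation}
and write $u_\pm=\max\{\pm u,0\}$. We say that a continuous function $f:\Omega\times(0,\infty)\times\Rn\to[0,\infty)$ satisfies \eqref{H}, with constants $m>0$ and $\Lambda\geq1$, if
\begin{equation}\label{H}\tag{H}
f(x,\tau,\xi)\leq\Lambda\Big(\frac{|\xi|}{|\xi'|}\Big)^mf(x',\tau',\xi')
\quad\text{whenever }x,x'\in\Omega,\ \ \frac\tau2\leq\tau'\leq2\tau,\ \ |\xi|\leq|\xi'|,\ \ \xi'\neq0 .
\end{equation}
For example, $\lambda\tau^t|\xi|^m$ satisfies \eqref{H} with $\Lambda=2^{|t|}$, for all $\lambda\geq0$ and $t\in\R$. Note that \eqref{H} puts no bound on the size of $f$.

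\begin{thm}\label{T3}
Let $f$ satisfy \eqref{H} with $\Omega=B_{3R}$. Let $u$ be positive in $B_{3R}$ and solve $(-\Delta_p)^su=f(x,u,\na u)$ there in the viscosity sense. Then
$$\sup_{B_R}u\leq C\Big(\inf_{B_R}u+T(u_-;R)\Big),$$
where $C$ depends only on $N,s,p,m,\Lambda$.
\end{thm}

\begin{thm}\label{T4}
Let $m>0$ and $\nu=\min\{1,\frac{sp}{p-1}\}$.
\begin{itemize}
\item[(i)] If $\lambda\in\R$ and $u$ is a viscosity solution of $(-\Delta_p)^su=\lambda|\na u|^m$ in $B_{2R}$, then
$$[u]_{C^{0,\nu}(B_R)}\leq C(N,s,p,m)\,R^{-\nu}\,T(u;R).$$
\item[(ii)] Let $\lambda>0$ and $t\in\R$. If $u$ is nonnegative in $\Rn$, positive in $B_{2R}$, and a viscosity solution of $(-\Delta_p)^su=\lambda u^t|\na u|^m$ in $B_{2R}$, then
$$[\log u]_{C^{0,\nu}(B_R)}\leq C(N,s,p,m,t)\,R^{-\nu}.$$
\end{itemize}
\end{thm}

For $sp\geq p-1$, part (ii) is the Cheng--Yau type bound $|\na u|\leq Cu/R$. Lipschitz regularity for \eqref{HJ} with $m>1$ is known in the larger range $sp>p-2$, see \cite{BST}. What is new in (i) is that the estimate is linear in $u$, scale invariant and independent of $\lambda$.

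Let us explain why there is no critical exponent. At a global maximum the right-hand side of \eqref{main} vanishes, whereas the left-hand side is positive unless $u$ is constant. Theorem~\ref{T3} is a quantitative form of this observation. Suppose that $u$ has a high and narrow peak. Near the top we touch $u$ from above by a function of moderate slope. At the contact point the operator is bounded below by a multiple of a large number $I$, which measures the part of the graph lying well below the top. On the flank of the peak, at a comparable height, we touch $u$ from below by a steep cone, and we show that the operator there is bounded \emph{above} by a multiple of the same number $I$. Since $m>0$, the source is much larger at the second point than at the first, and this is a contradiction. For $s=1$ the operator at the top does not see the flank, and the argument breaks down.

Theorem~\ref{T4} is proved by the doubling of variables of Ishii and Lions \cite{IL90}. This method was adapted to nonlocal operators in \cite{BCI11} and to the fractional $p$-Laplacian in \cite{BT25}, and it was used for Liouville theorems in \cite{BQT,BST}. We use a modulus that degenerates at the boundary of the ball, in the spirit of \cite{CLP10}, and we compare the right-hand sides at the two points through their \emph{ratio}. The error is then a small fraction of the nonlocal term, whatever the size of $\lambda$. A barrier argument shows that entire solutions of \eqref{HJ} satisfy $T(u;R)=o(R^\nu)$, and Theorem~\ref{T2} follows.

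\begin{rem}
Some related questions are not answered here. Condition \eqref{H} excludes exponential dependence on $u$, which was treated for $s=1$ in \cite{SWZ}. The proof of Theorem~\ref{T2} uses the translation invariance of the operator, and we do not know what happens for kernels that depend on $x$. We also do not track the behaviour of the constants as $s\to1$ or $m\to0$.
\end{rem}

Section~\ref{S2} fixes the notion of solution and contains the basic estimates. Theorems~\ref{T3} and \ref{T1} are proved in Section~\ref{S3}, and Theorems~\ref{T4} and \ref{T2} in Section~\ref{S4}.

\section{Preliminary}\label{S2}

We write $\cL=(-\Delta_p)^s$, $J(\tau)=|\tau|^{p-2}\tau$ and ${\rm d}\mu(z)=|z|^{-N-sp}\,{\rm d}z$, and we set
$$\sigma=\frac{sp}{p-1},\qquad \nu=\min\{1,\sigma\},\qquad \beta=\frac N{p-1}.$$
We fix an even integer $\eta>\sigma$. The local part of the operator is denoted by
$$\cL_\rho\varphi(x)={\rm PV}\int_{|z|<\rho}J\big(\varphi(x)-\varphi(x+z)\big)\dmu(z).$$
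In this section the positive constants $c$ and $C$ depend only on $N,s,p$.

The tail space $L^{p-1}_{sp}(\Rn)$ consists of the measurable functions with $T(u;1)<\infty$. The quantity \eqref{defT} satisfies $T(u(x+r\,\cdot);1)=T(u;x,r)$, it is subadditive up to a constant factor, and $T(1;x,r)$ is a constant. Comparing the weights, we get
\begin{equation}\label{Tscale}
\begin{aligned}
T(u;x',r')&\leq C(r/r')^\beta\,T(u;x,r)&&\text{if }r'\leq r\text{ and }|x-x'|\leq2r,\\
T(u;x,r')&\leq (r'/r)^\sigma\,T(u;x,r)&&\text{if }r'\geq r.
\end{aligned}
\end{equation}
By dominated convergence, every $u\in L^{p-1}_{sp}(\Rn)$ satisfies
\begin{equation}\label{Tsmall}
T(u;R)=o(R^\sigma)\quad\text{as }R\to\infty .
\end{equation}

We call $\varphi$ \emph{admissible at $x_0$} if it is $C^2$ near $x_0$ and either $\na\varphi(x_0)\neq0$ or $\varphi(x)=c_1+c_2|x-x_0|^\eta$ with $c_2\neq0$.

\begin{defi}\label{D1}
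Let $\Omega\subset\Rn$ be open and $u\in C(\Omega)\cap L^{p-1}_{sp}(\Rn)$. We say that $u$ is a viscosity supersolution of $\cL u=f(x,u,\na u)$ in $\Omega$ if the following holds. Whenever $\bar B_r(x_0)\subset\Omega$ and $\varphi\in C^2(\bar B_r(x_0))$ is admissible at $x_0$, with $\varphi\leq u$ in $B_r(x_0)$ and $\varphi(x_0)=u(x_0)$, we have
$$\cL_r\varphi(x_0)+\int_{|z|\geq r}J\big(u(x_0)-u(x_0+z)\big)\dmu(z)\geq f\big(x_0,u(x_0),\na\varphi(x_0)\big).$$
Subsolutions are defined by reversing the inequality $\varphi\leq u$ and the displayed inequality. A solution is both a subsolution and a supersolution.
\end{defi}

Admissible functions are test functions in the sense of \cite[Definition~3]{KKL19} and \cite[Definition~2.1]{BBS}. Hence our results apply to viscosity solutions as defined in those papers.

If $u$ solves $\cL u=f(x,u,\na u)$ and $M,d>0$, then $v(x)=(u(x_1+dx)-k)/M$ solves the equation with right-hand side
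\begin{equation}\label{rescale}
\tilde f(x,\tau,\xi)=d^{sp}M^{1-p}f(x_1+dx,\,k+M\tau,\,M\xi/d).
\end{equation}
If $k\geq0$ and $f$ satisfies \eqref{H}, then $\tilde f$ satisfies \eqref{H} with the same $m$ and $\Lambda$.

We begin with two standard facts about test functions; compare \cite[Section~3]{KKL19}.

\begin{lemma}\label{Lsmooth}
\begin{itemize}
\item[(i)] Let $\varphi\in C^2(B_r(x))$ and $\xi=\na\varphi(x)\neq0$, and suppose that $|D^2\varphi|\leq K|\xi|/r$ in $B_r(x)$. Then there is $C_K=C(N,s,p,K)$ such that
$$|\cL_\rho\varphi(x)|\leq C_K|\xi|^{p-1}r^{-1}\rho^{p-sp}\quad\text{for }0<\rho\leq r.$$
\item[(ii)] If $\varphi(x)=|x|^\eta$, then $|\cL_\rho\varphi(x)|\leq C$ for $|x|\leq2$ and $0<\rho\leq1$.
\end{itemize}
Moreover, $\cL_\rho\varphi(x_0)\to0$ as $\rho\to0$ whenever $\varphi$ is admissible at $x_0$.
\end{lemma}

\begin{proof}
We use the inequality $|J(a+b)-J(a)|\leq C(|a|+|b|)^{p-2}|b|$. Take $a=-\xi\cdot z$ and $a+b=\varphi(x)-\varphi(x+z)$, so that $|b|\leq K|\xi||z|^2/r$. Then $|J(a+b)-J(a)|$ is at most $C_K|\xi|^{p-1}|z|^p/r$ if $p\geq2$, and at most $C_K|\xi\cdot z|^{p-2}|\xi||z|^2/r$ if $p<2$. Since $J(-\xi\cdot z)$ is odd in $z$ and $p-2>-1$, integration in polar coordinates gives (i).

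For (ii), if $x\neq0$ we apply (i) with $r=|x|$. The region $|z|<\min\{\rho,|x|\}$ then contributes at most $C|x|^{\eta(p-1)-sp}\leq C$. For $|z|\geq|x|$ we have $|\varphi(x+z)-\varphi(x)|\leq C|z|^\eta$, and $|z|^{\eta(p-1)}$ is $\mu$-integrable on $B_1$. The last assertion follows from (i) and from this integrability.
\end{proof}

\begin{lemma}\label{Lpoint}
Let $u$ be a supersolution of $\cL u=f(x,u,\na u)$, and let an admissible $\varphi$ touch $u$ from below at $x_0$. Then the principal value $\cL u(x_0)$ exists, is finite, and satisfies $\cL u(x_0)\geq f(x_0,u(x_0),\na\varphi(x_0))$. The corresponding statement holds for subsolutions.
\end{lemma}

\begin{proof}
Since $\varphi\leq u$, the left-hand side of the inequality in Definition~\ref{D1} is nondecreasing in $r$. It is bounded below by the right-hand side, so it has a finite limit as $r\to0$. Its first term tends to $0$ by Lemma~\ref{Lsmooth}.
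\end{proof}

From now on we evaluate the equation pointwise at contact points, and we use that $\cL_\rho u(x_0)\leq\cL_\rho\varphi(x_0)$ if $\varphi$ touches $u$ from below at $x_0$ in $B_\rho(x_0)$.

Lemma~\ref{Lweak} and Corollary~\ref{Csub} below are the two halves of the Harnack inequality for the homogeneous equation. Results of this kind are well known; see \cite{DKP14,DKP16} for weak solutions and \cite{CS11,RS19} for $p=2$. We include proofs, because we need them for viscosity solutions and in terms of \eqref{defT}.

\begin{lemma}\label{Lweak}
If $u\geq0$ and $\cL u\geq0$ in $B_{3r}(x)$, then
$$T(u;x,r)\leq C\Big(\inf_{B_r(x)}u+T(u_-;x,r)\Big).$$
\end{lemma}

\begin{proof}
By scaling we may take $x=0$ and $r=1$. By homogeneity it suffices to show that $T(u_+;1)\leq C$ when $\inf_{B_1}u<1$ and $T(u_-;1)<1$.

The function $u(y)+|y|^\eta$ is less than $2$ somewhere in $B_1$, and is at least $2$ for $\sqrt2\leq|y|<3$. It therefore attains its minimum over $B_3$ at a point $x_0$ with $|x_0|<\sqrt2$ and $0\leq u(x_0)<2$. Thus $\varphi(y)=u(x_0)+|x_0|^\eta-|y|^\eta$ touches $u$ from below at $x_0$ in $B_1(x_0)$. Considering separately $u(y)\geq4$ and $u(y)<4$, we find
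\begin{equation}\label{Jbound}
J\big(u(x_0)-u(y)\big)\leq C+Cu_-(y)^{p-1}-c\,u_+(y)^{p-1}\quad\text{for all }y .
\end{equation}
In $B_1(x_0)$, the difference $J(\varphi(x_0)-\varphi(y))-J(u(x_0)-u(y))$ is nonnegative, and by \eqref{Jbound} it is at least $cu_+^{p-1}-C$. The kernel is at least $1$ there, so Lemma~\ref{Lsmooth}(ii) gives
$$\cL_1u(x_0)\leq C-c\int_{B_1(x_0)}u_+^{p-1}\dy .$$
Using \eqref{Jbound} outside $B_1(x_0)$, we obtain $0\leq\cL u(x_0)\leq C-c\,T(u_+;1)^{p-1}$.
\end{proof}

The next lemma is the usual selection of a point at which a function is nearly maximal at its own scale, as in \cite{CS09}.

\begin{lemma}\label{Lselect}
Let $u\in C(B_3)\cap L^{p-1}_{sp}(\Rn)$ and $M=\sup_{B_1}u>0$. Then there is a ball $B_d(x_1)\subset B_2$, with $u(x_1)>0$, such that $v(x)=u(x_1+dx)/u(x_1)$ satisfies
\begin{equation}\label{peak}
v(0)=1,\qquad v\leq2^\beta\quad\text{in }B_1,
\end{equation}
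and $T(v_\pm;1)\leq C\,T(u_\pm;1)/M$.
\end{lemma}

\begin{proof}
Let $x_1$ maximize $(2-|x|)^\beta u(x)$ over $\bar B_2$, and put $d=(2-|x_1|)/2$. Then $(2d)^\beta u(x_1)\geq M$. In $B_d(x_1)$ we have $2-|x|>d$, which gives \eqref{peak}. Finally, by \eqref{Tscale},
\[
T(v_\pm;1)=\frac{T(u_\pm;x_1,d)}{u(x_1)}\leq\frac{C\,T(u_\pm;1)}{d^\beta u(x_1)}\leq \frac{C\,T(u_\pm;1)}M.\qedhere
\]
\end{proof}

We now record what the subsolution inequality says at the top of a narrow peak.

\begin{lemma}\label{Ltop}
There is $\eps_0=\eps_0(N,s,p)\in(0,1)$ with the following property. Let $v$ be a subsolution of $\cL v=f(x,v,\na v)$ in $B_1$ that satisfies \eqref{peak}, and let $T(v_+;1)\leq\eps\leq\eps_0$. Then there are $x_0\in B_{1/4}$ and $\xi_0\in\Rn$, with $|\xi_0|\leq C$ and $h:=v(x_0)\in[1,2^\beta]$, such that:
\begin{itemize}
\item[(i)] $v\leq\frac14$ at some point of $B_1$ within distance $C\eps^{1/\beta}$ of $x_0$;
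\item[(ii)] the integral
\begin{equation}\label{defI}
I=\int_{\Rn}\frac{\big(\frac78h-v(y)\big)_+^{p-1}}{|y-x_0|^{N+sp}}\dy
\end{equation}
satisfies $1\leq I\leq Cf(x_0,h,\xi_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=2^\beta4^\eta$. The function $v-A|x|^\eta$ equals $1$ at the origin and is nonpositive for $\frac14\leq|x|<1$. So it attains its maximum over $B_1$ at some $x_0\in B_{1/4}$, and $h=v(x_0)\in[1,2^\beta]$. The function $\varphi(x)=h+A(|x|^\eta-|x_0|^\eta)$ touches $v$ from above at $x_0$. We put $\xi_0=\na\varphi(x_0)$.

Let $r_0=1/(16A\eta)$, so that $|\varphi-h|\leq h/16$ in $B_{r_0}(x_0)$. We claim that
\begin{align*}
J(h-v)-J(h-\varphi)&\geq(1-2^{1-p})\big(\tfrac78h-v\big)_+^{p-1}&&\text{in }B_{r_0}(x_0),\\
J(h-v)&\geq\big(\tfrac78h-v\big)_+^{p-1}-v_+^{p-1}&&\text{in }\Rn .
\end{align*}
Where $v\geq\frac78h$, the first inequality follows from $v\leq\varphi$. Where $v<\frac78h$, it follows from $h-v\geq2|h-\varphi|$. The second is checked separately for $v\leq h$ and $v>h$. Together with Lemmas~\ref{Lsmooth}(ii) and \ref{Lpoint}, these inequalities give
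\begin{equation}\label{topineq}
f(x_0,h,\xi_0)\geq\cL v(x_0)\geq cI-C .
\end{equation}

By Chebyshev's inequality, $|\{v>\frac14\}\cap B_1|\leq C\eps^{p-1}$. Hence, for a suitable radius $\rho_\eps=C\eps^{1/\beta}$ and small $\eps_0$, we have $B_{\rho_\eps}(x_0)\subset B_1$, and $v\leq\frac14$ on at least half of this ball. This proves (i) and shows that $I\geq c\rho_\eps^{-sp}$. If $\eps_0$ is small enough, then $I\geq1$ and the constant $C$ in \eqref{topineq} is at most $cI/2$. This proves (ii).
\end{proof}

\begin{cor}\label{Csub}
If $\cL u\leq0$ in $B_{3r}(x)$, then $\sup_{B_r(x)}u\leq C\,T(u_+;x,r)$.
\end{cor}

\begin{proof}
We may assume that $x=0$, $r=1$ and $M=\sup_{B_1}u>0$. Let $v$ be given by Lemma~\ref{Lselect}. Conclusion (ii) of Lemma~\ref{Ltop} is impossible for $f=0$. Therefore $\eps_0<T(v_+;1)\leq C\,T(u_+;1)/M$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

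In this section the constants may also depend on $m$ and $\Lambda$. The following lemma is the heart of the paper. It says that Corollary~\ref{Csub} survives an arbitrarily large source satisfying \eqref{H}, provided that $u$ is a solution.

\begin{lemma}\label{Lkey}
Under the assumptions of Theorem~\ref{T3}, we have $\sup_{B_R}u\leq C\,T(u;R)$.
\end{lemma}

\begin{proof}
We may take $R=1$. Let $v$ be given by Lemma~\ref{Lselect}. Then $v>0$ in $B_1$, $v$ satisfies \eqref{peak}, and
$$\eps:=T(v;1)\leq\frac{C\,T(u;1)}{\sup_{B_1}u}.$$
By \eqref{rescale}, $v$ solves an equation in $B_1$ whose right-hand side, again denoted by $f$, satisfies \eqref{H}. It is enough to bound $\eps$ from below. We therefore assume that $\eps$ is small, depending on $N,s,p,m,\Lambda$, and derive a contradiction.

Let $x_0,\xi_0,h$ and $I$ be as in Lemma~\ref{Ltop}. Let $\rho$ be the largest radius such that $v>h/2$ in $B_\rho(x_0)$. By Lemma~\ref{Ltop}(i),
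\begin{equation}\label{rho}
0<\rho\leq C\eps^{1/\beta}.
\end{equation}
In particular, $B_{12\rho}(x_0)\subset B_{1/2}$. Moreover, $v=h/2$ at some point $y_*\in\partial B_\rho(x_0)$.

\medskip
\noindent\emph{Step 1: a lower bound for $v$ in $B_{3\rho}(x_0)$.}
Since $v\geq\frac12$ in $B_\rho(x_0)$, we have $T(v;x_0,3\rho)\geq c$. Since $v_-$ vanishes in $B_1$, we have $T(v_-;x_0,3\rho)\leq C\rho^\sigma\eps$. As $\cL v\geq0$ in $B_1$ and $\eps$ is small, Lemma~\ref{Lweak} gives a constant $c_1=c_1(N,s,p)>0$ such that
\begin{equation}\label{floor}
v\geq c_1\quad\text{in }B_{3\rho}(x_0).
\end{equation}

\medskip
\noindent\emph{Step 2: a contact point on the flank.}
Put $L=h/(4\rho)$, and let $y_0$ minimize $v(y)+L|y-x_0|$ over $\bar B_{6\rho}(x_0)$. This function equals $\frac34h$ at $y_*$ and $h$ at $x_0$. It exceeds $\frac34h$ when $|y-x_0|\geq3\rho$, because $v>0$. Writing $r=|y_0-x_0|$ and using \eqref{floor}, we get
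\begin{equation}\label{flank}
0<r<3\rho,\qquad c_1\leq v(y_0)\leq\tfrac34h,\qquad Lr\leq\tfrac34h .
\end{equation}
The cone $\psi(y)=v(y_0)+Lr-L|y-x_0|$ touches $v$ from below at $y_0$ in $B_{r/2}(y_0)$. In that ball it is smooth and $|D^2\psi|\leq2L/r$. Its gradient $\xi_1=\na\psi(y_0)$ has length $L$.

\medskip
\noindent\emph{Step 3: the operator at $y_0$ is at most $CI$.}
By Lemma~\ref{Lsmooth}(i) and \eqref{flank},
$$\cL_{r/2}v(y_0)\leq\cL_{r/2}\psi(y_0)\leq C(Lr)^{p-1}r^{-sp}\leq Cr^{-sp}.$$
Put $w=\frac78h-v$. For $|y-y_0|\geq r/2$ we have $|y-x_0|\leq3|y-y_0|$, and also $J(v(y_0)-v(y))\leq w_+(y)^{p-1}$. Recalling \eqref{defI}, we obtain
$$\cL v(y_0)\leq Cr^{-sp}+CI .$$
Now $\cL w\leq0$ in $B_{3r}(y_0)\subset B_{12\rho}(x_0)$, and $w(y_0)\geq\frac18$. Corollary~\ref{Csub} and the inequality $|y-x_0|\leq r+|y-y_0|$ give
$$c\leq T(w_+;y_0,r)^{p-1}\leq r^{sp}I .$$
Thus $r^{-sp}\leq CI$. By Lemma~\ref{Lpoint},
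\begin{equation}\label{flankineq}
f(y_0,v(y_0),\xi_1)\leq\cL v(y_0)\leq CI .
\end{equation}

\medskip
\noindent\emph{Step 4: comparison of the two contact points.}
By \eqref{flank} we have $1\leq h/v(y_0)\leq2^\beta/c_1$. Also $|\xi_0|/|\xi_1|\leq C\rho\leq1$. We apply \eqref{H} a bounded number of times, and then use Lemma~\ref{Ltop}(ii) and \eqref{flankineq}:
$$I\leq Cf(x_0,h,\xi_0)\leq C\rho^mf(y_0,v(y_0),\xi_1)\leq C\rho^mI .$$
Since $1\leq I<\infty$ and $m>0$, this contradicts \eqref{rho} when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $f\geq0$, we have $\cL u\geq0$ in $B_{3R}$. Now combine Lemmas~\ref{Lkey} and \ref{Lweak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $k=\inf_{\Rn}u\geq0$ and $v=u-k$. Then $v\geq0$ and $\cL v\geq0$ in $\Rn$. If $v$ vanishes at some point $x$, Lemma~\ref{Lweak} gives $T(v;x,1)=0$, and so $u$ is constant.

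Suppose instead that $v>0$ everywhere. Then $v$ solves $\cL v=(k+v)^t|\na v|^m$, and the right-hand side satisfies \eqref{H} with $\Lambda=2^{|t|}$. Theorem~\ref{T3} gives
$$\sup_{B_R}v\leq C\inf_{B_R}v\quad\text{for all }R>0,$$
with $C$ independent of $R$. The right-hand side tends to $0$ as $R\to\infty$, which contradicts $v>0$.
\end{proof}

\begin{rem}
The same proof shows that positive entire solutions of $\cL u=f(x,u,\na u)$ are constant whenever $f$ satisfies \eqref{H} with $\Omega=\Rn$. Examples are $u^t(e^{|\na u|}-1)$ and finite sums $\sum_ia_i(x)u^{t_i}|\na u|^{m_i}$, where $t,t_i\in\R$, $m_i>0$, and each $a_i$ is continuous and lies between two positive constants.
\end{rem}

\section{Proof of Theorem~\ref{T2}}\label{S4}

We first prove an interior estimate in which the size of the coefficient of the gradient term plays no role.

\begin{lemma}\label{Ltwo}
Let $m>0$, $0<\theta\leq1$ and $K\geq0$. Let $u$ be a solution of $\cL u=b(x)|\na u|^m$ in $B_{3R}$, where $b\geq0$ is continuous and
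\begin{equation}\label{bcond}
b(x)\leq\Big(1+K\frac{|x-y|^\theta}{R^\theta}\Big)b(y)\quad\text{whenever }x,y\in B_{2R}\text{ and }u(x)>u(y).
\end{equation}
Then
$$[u]_{C^{0,\nu}(B_{R/2})}\leq CR^{-\nu}\Big(\sup_{B_{2R}}|u|+T(u;R)\Big),$$
where $C$ depends only on $N,s,p,m,\theta,K$.
\end{lemma}

\begin{proof}
Condition \eqref{bcond} is unaffected when $b$ is multiplied by a positive constant. By \eqref{rescale} we may therefore assume that $R=1$, $|u|\leq1$ in $B_2$, and $T(u;1)\leq1$. Set
$$\gamma=\min\{1,p-1\},\qquad\alpha=\frac{\nu\gamma}{2sp},$$
and fix $a\in(0,\nu]$ such that
\begin{equation}\label{choicea}
a\Big(1+\frac N\nu\Big)<\min\Big\{\theta,\ \alpha(p-sp),\ \frac{\nu\gamma}2\Big\}.
\end{equation}
Let $\phi(\tau)=\tau^\nu-\frac14\tau^{\nu+a}$ for $0\leq\tau\leq1$. For $0<\tau\leq1$ we have
\begin{equation}\label{phi}
\tfrac34\tau^\nu\leq\phi(\tau)\leq\tau^\nu,\qquad\tfrac\nu2\tau^{\nu-1}\leq\phi'(\tau)\leq\nu\tau^{\nu-1},\qquad|\phi''(\tau)|\leq\tau^{\nu-2}.
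\end{equation}
In particular, $\phi$ is increasing and $|\phi(\tau)-\phi(\tau')|\leq|\tau-\tau'|^\nu$. Furthermore,
$$2\phi(d)-\phi(2d)=(2-2^\nu)d^\nu+\tfrac14(2^{\nu+a}-2)d^{\nu+a}.$$
Treating $\nu<1$ and $\nu=1$ separately, we find $c_0\in(0,\frac14]$ such that
\begin{equation}\label{gap}
2\phi(d)-\phi(2d)\geq c_0d^{\nu+a}\quad\text{for all small }d>0 .
\end{equation}

Put $\delta(x)=(1-|x|^2)/8$. We claim that, for $L\geq1$ large enough,
\begin{equation}\label{claim}
u(x)-u(y)\leq L\,\phi\Big(\frac{|x-y|}{\delta(x)}\Big)\quad\text{whenever }x\in B_1\text{ and }|x-y|\leq\delta(x).
\end{equation}
Since $\delta\geq3/32$ in $B_{1/2}$ and $|u|\leq1$ there, the lemma follows from \eqref{claim}.

\medskip
\noindent\emph{Step 1: normalization.}
Suppose that \eqref{claim} fails. As $|x|\to1$ we have $|x-y|\to0$, and hence $u(x)-u(y)\to0$ by uniform continuity. So the difference of the two sides of \eqref{claim} attains a positive maximum at some $(\bar x,\bar y)$ with $\bar x\in B_1$ and $u(\bar x)>u(\bar y)$. Define
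$$\delta_0=\delta(\bar x),\qquad e=\frac{\bar y-\bar x}{\delta_0},\qquad d=|e|,\qquad v(x)=\frac{u(\bar x+\delta_0x)}L,\qquad\tilde\delta(x)=\frac{\delta(\bar x+\delta_0x)}{\delta_0}.$$
Then $d>0$ and $\frac34Ld^\nu\leq2$. It is therefore enough to reach a contradiction when $d$ is small, depending only on $N,s,p,m,\theta,K$.

Since $B_{\delta_0}(\bar x)\subset B_1$, we have $\tilde\delta(0)=1$, and $|\na\tilde\delta|\leq\frac14$, $|D^2\tilde\delta|\leq1$, $|v|\leq1$ in $B_1$. Splitting the integral that defines $T(u;\bar x,\delta_0)$ into the parts over $B_2$ and over its complement, we get $T(v;1)\leq C$. Also, $v$ solves $\cL v=\tilde b(x)|\na v|^m$ in $B_1$, where $0\leq\tilde b(0)\leq(1+Kd^\theta)\tilde b(e)$.

Let $W(x,y)=\phi(|x-y|/\tilde\delta(x))$. The function $v(x)-v(y)-W(x,y)$ attains its maximum over $B_{1/4}\times B_{1/4}$ at $(0,e)$. Put
$$A(z)=v(0)-v(z),\qquad B(z)=v(e)-v(e+z).$$
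Comparing $(0,e)$ with $(z,e)$, $(0,e+z)$ and $(z,e+z)$, and using \eqref{phi}, we obtain for $|z|<\frac18$
\begin{align}
A(z)&\geq\phi(d)-W(z,e)\geq-C|z|^\nu,\label{eA}\\
B(z)&\leq\phi(|e+z|)-\phi(d)\leq|z|^\nu,\label{eB}\\
B(z)-A(z)&\leq\phi\big(d/\tilde\delta(z)\big)-\phi(d)\leq Cd^\nu|z|.\label{eAB}
\end{align}
Set $Q=d^{\nu(p-1)-sp}$. Since $\nu(p-1)\leq sp$, we have $Q\geq1$ and
\begin{equation}\label{logint}
\int_{\rho\leq|z|<1/8}|z|^{\nu(p-1)}\dmu(z)\leq C\rho^{\nu(p-1)-sp}|\log\rho|\quad\text{for }0<\rho<\tfrac18 .
\end{equation}

\medskip
\noindent\emph{Step 2: an upper bound for $\cL v(0)-\cL v(e)$.}
Up to additive constants, $W(\cdot,e)$ touches $v$ from above at $0$, and $-W(0,\cdot)$ touches $v$ from below at $e$. The gradients of these functions at the contact points are, respectively,
$$\xi_1=\xi_2-d\,\phi'(d)\na\tilde\delta(0)\qquad\text{and}\qquad\xi_2=-\phi'(d)\,\frac ed .$$
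Both have length comparable to $d^{\nu-1}$, and $|\xi_1|\leq(1+d)|\xi_2|$. In the balls of radius $d/2$ about the contact points, the Hessians are bounded by $Cd^{\nu-2}$. Lemma~\ref{Lsmooth}(i) then gives
\begin{equation}\label{near}
\cL_\rho v(0)\geq-CQ(\rho/d)^{p-sp},\qquad\cL_\rho v(e)\leq CQ(\rho/d)^{p-sp}\qquad\text{for }0<\rho\leq d/2 .
\end{equation}
By Lemma~\ref{Lpoint},
$$\cL v(0)\leq\tilde b(0)|\xi_1|^m\leq(1+Cd^\theta)\,\tilde b(e)|\xi_2|^m\leq(1+Cd^\theta)\,\cL v(e).$$
To estimate $\cL v(e)$, we use \eqref{near} for $|z|<d/2$, then \eqref{eB} and \eqref{logint} for $d/2\leq|z|<\frac18$, and finally $T(v;1)\leq C$ for $|z|\geq\frac18$. This gives $\cL v(e)\leq CQ|\log d|$. Hence
\begin{equation}\label{upper}
\cL v(0)-\cL v(e)\leq CQ\,d^\theta|\log d| .
\end{equation}

\medskip
\noindent\emph{Step 3: a lower bound for $\cL v(0)-\cL v(e)$.}
This difference is the principal value of $\int(J(A)-J(B))\dmu$. Put
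$$\rho=d^{1+\alpha},\qquad g=c_0d^{\nu+a},\qquad\kappa=\tfrac12(g/4)^{1/\nu}.$$
For small $d$ we have $\rho\leq d/2$ and $\kappa\leq d/2$, so that $B_\kappa(e)\subset\{\rho\leq|z|<\frac18\}$. We split the integral into four parts.

(a) By \eqref{near}, the region $|z|<\rho$ contributes at least $-CQd^{\alpha(p-sp)}$.

(b) Let $z\in B_\kappa(e)$. Then $W(z,e)\leq(2\kappa)^\nu=g/4$. By \eqref{eA}, \eqref{eB} and \eqref{gap},
$$A(z)\geq\phi(d)-\tfrac14g,\qquad B(z)\leq\phi(2d)+\kappa^\nu-\phi(d)\leq\phi(d)-\tfrac34g .$$
Since $g\leq\phi(d)/3$, the mean value theorem gives $J(A)-J(B)\geq c\,d^{\nu(p-2)}g$. So $B_\kappa(e)$ contributes at least
$$c\,d^{\nu(p-1)+a}\,\kappa^Nd^{-N-sp}\geq c\,Q\,d^{a(1+N/\nu)}.$$

(c) Consider the rest of the region $\rho\leq|z|<\frac18$. The integrand is nonnegative unless $A<B$. In that case $|A|,|B|\leq C|z|^\nu$ by \eqref{eA} and \eqref{eB}. The function $J$ is $(p-1)$-H\"older continuous for $p\leq2$ and locally Lipschitz for $p\geq2$. Using \eqref{eAB}, we get
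$$J(B)-J(A)\leq C|z|^{\nu(p-1-\gamma)}(B-A)^\gamma\leq Cd^{\nu\gamma}|z|^{\nu(p-1)} .$$
By \eqref{logint}, this region contributes at least $-CQd^{\nu\gamma-\alpha sp}|\log d|=-CQd^{\nu\gamma/2}|\log d|$.

(d) Let $k(y)=|y|^{-N-sp}$ for $|y|\geq\frac18$, and $k(y)=0$ otherwise. Since $v(0)>v(e)$, the contribution of $|z|\geq\frac18$ is
$$\int_{\Rn}\Big[J\big(v(0)-v(y)\big)k(y)-J\big(v(e)-v(y)\big)k(y-e)\Big]\dy\geq\int_{\Rn}J\big(v(e)-v(y)\big)\big(k(y)-k(y-e)\big)\dy .$$
Outside the shell $\{\frac18-d\leq|y|\leq\frac18+d\}$ we have $|k(y)-k(y-e)|\leq Cd(1+|y|)^{-N-sp}$. The shell has measure at most $Cd$, and the integrand is bounded on it. Since $T(v;1)\leq C$, the contribution is at least $-Cd\geq-CQd^\theta$.

\medskip
We add the four parts, compare with \eqref{upper}, and divide by $Q$:
$$d^{a(1+N/\nu)}\leq C|\log d|\big(d^\theta+d^{\alpha(p-sp)}+d^{\nu\gamma/2}\big).$$
By \eqref{choicea}, this is false for small $d$. This proves \eqref{claim}.
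\end{proof}

To apply Lemma~\ref{Ltwo} with $b=\lambda u^t$, we need a first H\"older estimate. It follows from Theorem~\ref{T3} by a standard iteration.

\begin{lemma}\label{Lholder}
Let $f$ satisfy \eqref{H} with $\Omega=B_2$. Let $u$ be a solution of $\cL u=f(x,u,\na u)$ in $B_2$, with $u\geq0$ in $\Rn$ and $0<u\leq1$ in $B_2$. Then $\osc_{B_r}u\leq3r^\theta$ for $0<r\leq1$, where $\theta\in(0,1]$ depends only on $N,s,p,m,\Lambda$.
\end{lemma}

\begin{proof}
Let $r_k=3^{-k}$ for $k\in\mathbb Z$. For $k\geq0$ put $\ell_k=\inf_{B_{r_k}}u>0$ and $\omega_k=\osc_{B_{r_k}}u$. For $k<0$ put $\omega_k=1$.

Fix $k\geq0$. We have $\ell_{k+1}-\ell_k\leq\omega_k-\omega_{k+1}$. Also, $(u-\ell_k)_-\leq\omega_j-\omega_k$ in $B_{r_j}$ for every $j\leq k$; for $j<0$ this uses $u\geq0$. By \eqref{rescale}, Theorem~\ref{T3} applies with $R=r_{k+1}$ to $u-\ell_k+\eps$, for $0<\eps<\ell_k$. Letting $\eps\to0$, we obtain
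\begin{equation}\label{recursion}
\omega_{k+1}\leq C(\omega_k-\omega_{k+1})+C\Big(\sum_{i\geq1}3^{-isp}(\omega_{k-i}-\omega_k)^{p-1}\Big)^{\frac1{p-1}}.
\end{equation}

It suffices to show that $\omega_k\leq3^{-k\theta}$ for all $k$. This holds for $k\leq0$. If $k+1$ is the first index at which it fails, then $\omega_{k-i}\leq3^{(i+1)\theta}\omega_{k+1}$ for all $i\geq0$. Since $\omega_k\geq\omega_{k+1}>0$, dividing \eqref{recursion} by $\omega_{k+1}$ gives
$$1\leq C(3^\theta-1)+C\Big(\sum_{i\geq1}3^{-isp}\big(3^{(i+1)\theta}-1\big)^{p-1}\Big)^{\frac1{p-1}}.$$
The right-hand side does not depend on $k$ and tends to $0$ as $\theta\to0$. So this is impossible for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
It is enough to consider a solution in $B_{20}$ and to prove that $[u]_{C^{0,\nu}(B_{1/2})}\leq C\,T(u;1)$ in case (i), and $[\log u]_{C^{0,\nu}(B_{1/2})}\leq C$ in case (ii), with constants independent of $\lambda$. Indeed, after rescaling, these give the desired bounds in $B_{R/40}(x)$ for every $x\in B_R$, because $T(u;x,R/20)\leq C\,T(u;R)$ by \eqref{Tscale}. A segment in $B_R$ can be cut into at most $81$ pieces of length less than $R/40$.

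(i) Replacing $u$ by $-u$ if necessary, we assume that $\lambda\geq0$. We may also assume that $T(u;1)>0$. Corollary~\ref{Csub}, applied to $-u$, gives
$$k:=\sup_{B_6}u_-+T(u;1)\leq C\,T(u;1).$$
The function $u+k$ is positive in $B_6$ and solves the same equation. By Lemma~\ref{Lkey}, $\sup_{B_2}(u+k)\leq C\,T(u+k;2)\leq C\,T(u;1)$. Thus $\sup_{B_2}|u|\leq C\,T(u;1)$, and Lemma~\ref{Ltwo} applies with $b\equiv\lambda$, $K=0$ and $\theta=1$.

(ii) Dividing $u$ by $u(0)$ only changes $\lambda$, so we assume that $u(0)=1$. Theorem~\ref{T3} and Lemma~\ref{Lweak}, with radius $6$, give $c\leq u\leq C$ in $B_6$ and $T(u;1)\leq C$. We apply Lemma~\ref{Lholder} to $u/C$ in the balls $B_2(x)$, $x\in B_2$, and obtain $[u]_{C^{0,\theta}(B_2)}\leq C$. Hence $b=\lambda u^t$ satisfies \eqref{bcond} with $R=1$, and with $K$ and $\theta$ depending only on $N,s,p,m,t$. Lemma~\ref{Ltwo} gives $[u]_{C^{0,\nu}(B_{1/2})}\leq C$. Since $u\geq c$ in $B_{1/2}$, the bound for $\log u$ follows.
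\end{proof}

When $\sigma>1$, the tail condition allows superlinear growth. The next lemma rules this out for the negative part of $u$. It is the only place where we use that the gradient term is really present.

\begin{lemma}\label{Lgrowth}
Let $\sigma>1$ and $m>0$. Let $u$ be a supersolution of $\cL u=b(x)|\na u|^m$ in $\Rn$, where $b\geq0$ is continuous and $b\geq b_0>0$ on $\{u<-1\}$. Then
$$\sup_{B_R}u_-+T(u_-;R)=o(R)\quad\text{as }R\to\infty .$$
\end{lemma}

\begin{proof}
We claim that $u(y)+\eps|y|$ is bounded below for every $\eps>0$. Granting this, we have $u_-(y)\leq C_\eps+\eps|y|$. Since $p-1<sp$, it follows that $\sup_{B_R}u_-+T(u_-;R)\leq C(C_\eps+\eps R)$ with $C=C(N,s,p)$. This proves the lemma.

Suppose that the claim fails for some $\eps>0$. Corollary~\ref{Csub}, applied to $-u$, and \eqref{Tsmall} give $u_-(y)=o(|y|^\sigma)$ as $|y|\to\infty$. Hence, for each $\tau>0$, the function $u(y)+\eps|y|+\tau|y|^\sigma$ attains its minimum $M_\tau$ at some point $y_\tau$. As $\tau\to0$ we have $u(y_\tau)\leq M_\tau\to-\infty$, and therefore $r:=|y_\tau|\to\infty$.

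Take $\tau$ so small that $M_\tau<-1$ and $r>0$. Then $\eps r+\tau r^\sigma\leq u_-(y_\tau)=o(r^\sigma)$. The function $\psi(y)=M_\tau-\eps|y|-\tau|y|^\sigma$ touches $u$ from below at $y_\tau$. Its slope $\ell=|\na\psi(y_\tau)|=\eps+\sigma\tau r^{\sigma-1}$ satisfies
$$\eps\leq\ell=o(r^{\sigma-1}),\qquad|D^2\psi|\leq C\ell/r\quad\text{in }B_{r/2}(y_\tau).$$
For $|y-y_\tau|\geq r/2$ we have $r+|y|\leq5|y-y_\tau|$, and also $J(u(y_\tau)-u(y))\leq u_-(y)^{p-1}$. By Lemmas~\ref{Lsmooth}(i) and \ref{Lpoint},
$$b_0\eps^m\leq\cL u(y_\tau)\leq C\big(\ell\,r^{1-\sigma}\big)^{p-1}+C\big(r^{-\sigma}T(u_-;r)\big)^{p-1}.$$
By \eqref{Tsmall} and the bound on $\ell$, the right-hand side tends to $0$ as $\tau\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Replacing $u$ by $-u$ if necessary, we assume that $\lambda>0$. We first show that
\begin{equation}\label{sublinear}
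T(u;R)=o(R^\nu)\quad\text{as }R\to\infty .
\end{equation}
If $\sigma\leq1$, this is \eqref{Tsmall}. Let $\sigma>1$, so that $\nu=1$, and put $k_R=\sup_{B_{3R}}u_-$. The function $u+k_R$ is a nonnegative supersolution in $B_{3R}$, and $(u+k_R)_-\leq u_-$. Lemma~\ref{Lweak} gives
$$T(u;R)\leq C\big(T(u+k_R;R)+k_R\big)\leq C\big(|u(0)|+k_R+T(u_-;R)\big),$$
and the right-hand side is $o(R)$ by Lemma~\ref{Lgrowth}. This proves \eqref{sublinear}.

By Theorem~\ref{T4}(i), we now have $[u]_{C^{0,\nu}(B_R)}\leq CR^{-\nu}T(u;R)\to0$ as $R\to\infty$. Hence $u$ is constant.
\end{proof}

We finish with the equation obtained from \eqref{main} by reversing the sign of the nonlinearity.

\begin{cor}\label{absorb}
Let $t\geq0$ and $m>0$. Then every nonnegative viscosity solution of
$$(-\Delta_p)^su+u^t|\na u|^m=0\quad\text{in }\Rn$$
is constant.
\end{cor}

\begin{proof}
The function $w=-u\leq0$ solves $\cL w=b(x)|\na w|^m$ with $b=|w|^t$. If $w(x)>w(y)$, then $b(x)\leq b(y)$, so \eqref{bcond} holds with $K=0$. Corollary~\ref{Csub}, applied to $u$, gives $\sup_{B_{2R}}|w|\leq C\,T(w;R)$. Moreover $T(w;R)=o(R^\nu)$, by \eqref{Tsmall} if $\sigma\leq1$ and by Lemma~\ref{Lgrowth} if $\sigma>1$. Lemma~\ref{Ltwo} now gives $[w]_{C^{0,\nu}(B_{R/2})}\to0$ as $R\to\infty$.
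\end{proof}

\end{document}
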